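# Lifetime and stability of chimera states in coupled sine-circle map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two globally coupled populations of sine circle maps have been found numerically to support chimera states at low nonlinearity $K$. We prove that these states are long lived, uniformly in the population size $N$. For small $K$ and small intergroup coupling $\epsilon_2$, the $j$-th harmonic of the incoherent group evolves at an explicit rate of order $K^j$. Away from six resonant frequencies the first two harmonics are damped. With high probability, the chimera obtained from random phases then lasts for at least a constant times $K^{-2}(K+\epsilon_2+N^{-1/2})^{-1}$ iterations. In explicit frequency windows a higher harmonic grows at sufficiently weak intergroup coupling, and the instability has time scale exactly $K^{-3}$ or $K^{-4}$. We also show that large chimeras are necessarily chaotic for $K<1$, whereas attracting periodic chimeras of every large size occur arbitrarily close to $K=1$.

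## 1 Introduction

Populations of identical oscillators need not behave identically. Kuramoto and Battogtokh [1] found that a symmetric array can divide into a coherent and an incoherent part, a pattern now called a chimera [2]. For two populations of phase oscillators its bifurcations can be computed in the continuum limit [3], while simulations of finite rings indicate that it is a long transient [4]. Nayak and Gupte [5] carried the two-population setting over to sine circle maps. They observed chimeras at low $K$ and classified them as stable when the order parameter stayed constant. Singha and Gupte found splay chimeras in the same lattice [6]. They also obtained chimeras from random phases at small $K$ and $\epsilon_2<0.2$, and computed their Lyapunov exponents for negligible $K$ [7]. The rigorous results for coupled maps concern other models. Sélley and Tanzi [8] construct stable chimeras in infinite populations with smooth interactions, and Caby and Guiraud [9] analyse transverse exponents and cycles of coupled interval maps. For the lattice of [5] with $K>0$, we know of no theorem on the lifetime or the stability of large chimeras.

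In this work we prove three such theorems. The main one gives the nonlinear evolution of the incoherent group at low $K$, for finite $N$ and whatever the other group does. The other two identify $K=1$ as the threshold for large attracting periodic chimeras. The mode-by-mode study of incoherent states is familiar from phase oscillators [10]. We also use the fact that Möbius dynamics conserves cross ratios [11, 12], which underlies the perturbation theory of [13] and the map models of [14]. Here it enters through the Schwarzian derivative.

## 2 The model

We measure phases in radians. The sine circle map is then $\theta\mapsto F(\theta)+2\pi\Omega$, with $F(\theta)=\theta-K\sin\theta$. The lattice of [5] has two groups $\sigma=1,2$ of $N$ maps each:

$$
\theta^\sigma_{n+1}(i)=F(\theta^\sigma_n(i))+4\pi\Omega+\epsilon_1Y^\sigma_n+\epsilon_2Y^{\sigma'}_n \pmod{2\pi},\qquad
Y_n^\sigma=\frac1N\sum_{i=1}^NF(\theta_n^\sigma(i)). \tag{1}
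$$

Here $\sigma'$ is the other group, $\epsilon_1,\epsilon_2\ge0$ and $\epsilon_1+\epsilon_2=1$. Phases are taken in $[0,2\pi)$, so a mean field jumps whenever a map crosses the cut $\theta=0$.

All maps of a group receive the same shift, so a synchronized group remains synchronized. For $K<1$ cyclic order is preserved, and each gap changes by a factor between $1-K$ and $1+K$ per step. This alone preserves incoherence only for a time of order $1/K$.

The order parameters are $r_\sigma(n)=|N^{-1}\sum_i e^{\mathrm i\theta_n^\sigma(i)}|$. A stricter measure of incoherence is the *discrepancy* $D$ of $N$ phases. It is the supremum, over all arcs, of the difference between the fraction of phases in the arc and its normalized length. Koksma's inequality [15] states that the average of a function over the phases differs from its mean over the circle by at most $D$ times its total variation.

We write $\hat\chi_j$ for Fourier coefficients. For functions of zero mean we put $\|\chi\|^2=\sum_j j^6|\hat\chi_j|^2$, and we use the same norm for sequences. It controls the $C^2$ norm.

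## 3 The phase diagram and stability analysis

### 3.1 The $K$–$\Omega$ phase space at low $K$

Put $\omega=4\pi\Omega+\pi$ and $\lambda=e^{\mathrm i\omega}$. Fix integers $M\ge2$ and $R\ge2M$, and assume

$$
\lambda^j\ne1\qquad(1\le j\le R). \tag{2}
$$

Section 3.2 constructs a change of angle $U(\varphi)=\varphi+O(K)$ and real numbers $\gamma_j(\Omega)$. With $x=\tan^2 2\pi\Omega$, the first four are

$$
\gamma_1=\frac14,\quad \gamma_2=\frac18,\quad
\gamma_3=\frac{3x^2+22x-13}{128(3x-1)},\quad
\gamma_4=\frac{2x^3+3x^2-36x+11}{192(x-1)(3x-1)}. \tag{3}
$$

The incoherent state is the uniform distribution in the angle $\varphi$. We follow the phases $\varphi_n(i)=U^{-1}(\theta_n^2(i))$ of group 2 and their harmonics $Z_j(n)=N^{-1}\sum_ie^{\mathrm ij\varphi_n(i)}$.

Group 1 may start anywhere. Group 2 starts at

$$
\varphi_0(i)=\eta_i+\chi_0(\eta_i), \tag{4}
$$

where the $\eta_i$ have discrepancy $D$, and $\chi_0$ is a real trigonometric polynomial of zero mean and degree at most $M$. Let $\delta=\epsilon_2+D+K^{R-M}$, choose $d\ge\delta+\|\chi_0\|$, and set

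$$
d_n=d\,e^{\epsilon_1\max(0,-\gamma_M)K^Mn},\qquad
E_n=K+d_n+K^{M+1}n+K^2\sum_{l<n}d_l .
$$

**Theorem 1.** *Assume (2), $\gamma_1,\dots,\gamma_{M-1}>0$ and $\gamma_M\ne0$. There are constants $c,C>0$, depending only on $\Omega,M,R$, with the following property. For every $N$ and $K>0$, and as long as $E_n\le c$, the phases $\varphi_n(i)$ have discrepancy at most $Cd_n$, and*

$$
\Big|\,|Z_j(n)|-|Z_j(0)|\,e^{-\epsilon_1\gamma_jK^jn}\Big|\le Cd_n\Big(\frac\delta d+E_n\Big),\qquad 1\le j\le M. \tag{5}
$$

The proof is in Section 3.3. In particular, the incoherence is actively restored: the first harmonic decays at the rate $\epsilon_1K/4$ and the second at the rate $\epsilon_1K^2/8$, down to the error in (5). For the initial conditions used in [5] we obtain the following.

**Corollary 1.** *Let $\Omega\notin\{0,\frac1{12},\frac18,\frac14,\frac38,\frac5{12}\}$ modulo $\frac12$. Start group 1 synchronized and group 2 with independent uniform phases. There are $c,C>0$, depending only on $\Omega$, such that the following holds whenever $\nu>0$ and $h=K+\epsilon_2+\nu N^{-1/2}\le c$. With probability at least $1-2e^{-2\nu^2}$,*

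$$
r_1(n)=1\quad\text{and}\quad r_2(n)\le Ch\qquad\text{for all }n\le\frac{c}{K^2h},
$$

*and the discrepancy of group 2 is at most $Ch$ throughout this time.*

*Proof.* Take $M=2$ and $R=4$. The six excluded values are those at which (2) fails. By the Dvoretzky–Kiefer–Wolfowitz inequality with Massart's constant [16], the initial discrepancy is at most $2\nu N^{-1/2}$ with the stated probability. Take $\chi_0=0$ and $\eta_i=U^{-1}(\theta_0^2(i))$, and let $d$ be a large multiple of $h$. Then $d_n=d$ and $E_n=O(h+K^2hn)$. Apply Theorem 1, $U=\mathrm{id}+O(K)$ and Koksma's inequality. ∎

The first negative $\gamma_M$, when there is one, fixes the time scale exactly.

**Corollary 2.** *Assume (2) and $\gamma_1,\dots,\gamma_{M-1}>0>\gamma_M$. There are $c,C>0$ such that, for $K\le c$ and $d\le cK^{M-2}$:*

*(a) for every initial state (4), the discrepancy of the $\varphi_n(i)$ is at most $Cd$ for $n\le K^{-M}$;*

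*(b) if $\delta\le cd$ and $\chi_0$ is a multiple of $\cos M\eta$ of norm $d/2$, then $|Z_M(n)|\ge d_n/C$ as long as $d_n\le cK^{M-2}$.*

*Proof.* In (a) we have $d_n=O(d)$ and $E_n=O(K+K^{2-M}d)$. In (b), the bound $d\ge K^{R-M}$ gives $n=O(K^{-M}|\ln K|)$, so $E_n=O(K|\ln K|+K^{2-M}d_n)$. Also $|Z_M(0)|=M|\hat\chi_{0,M}|+O(\delta+d^2)$, which exceeds a fixed multiple of $d$. Both claims now follow from Theorem 1. ∎

The states in (b) include open sets when $\epsilon_2$ and $1/N$ are small compared with $K^{M-2}$. Formula (3) gives two explicit windows, together with their mirror images about $\Omega=1/4$.

| Frequency | Range of $x$ | Signs | Time scale of the instability |
|---|---|---|---|
| $\frac1{12}<\Omega<\frac1{10}$ | $\frac13<x<5-2\sqrt5$ | $\gamma_3<0$ | $K^{-3}$ |
| $\frac18<\Omega<\frac16,\ \Omega\ne\frac3{20}$ | $1<x<3$ | $\gamma_3>0>\gamma_4$ | $K^{-4}$ |

Condition (2) holds with $R=6$ in the first row and with $R=8$ in the second.

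### 3.2 The perturbed shift map

For $\rho$ near $\omega$ we look for $U(\varphi)=\varphi+\sum_{l=1}^RK^lU_l(\varphi)$ and $W=\rho+\sum_{l=1}^RK^lW_l$ such that, in every $C^k$ norm,

$$
F(U(\varphi))+W=U(\varphi+\rho)+O(K^{R+1}). \tag{6}
$$

At order $K^l$ this reads $U_l(\varphi+\rho)-U_l(\varphi)=W_l-[\sin U]_{l-1}$, where the bracket is the coefficient of $K^{l-1}$. By induction the bracket is a trigonometric polynomial of degree at most $l$. Let $W_l$ be its mean. By (2) there is a unique solution $U_l$ of zero mean. It has degree at most $l$ and is smooth in $\rho$.

Let $\varphi_*=U^{-1}(0)=O(K)$. The mean field of the uniform distribution in $\varphi$ is

$$
\bar Y=\frac1{2\pi}\int_{\varphi_*}^{\varphi_*+2\pi}F(U(\varphi))\,d\varphi=\pi+O(K).
$$

The implicit function theorem gives $\rho=\omega+O(K)$, uniformly in $\epsilon_1$, for which

$$
W=4\pi\Omega+\epsilon_1\bar Y+\epsilon_2\pi. \tag{7}
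$$

This fixes $U$.

In the angle $\varphi$, a rigid shift of $\theta$ is the flow of the vector field $P=1/U'$. At fixed $\rho$, the coefficient of $K^l$ in $P$ has degree at most $l$. Hence there are numbers $a_j(\omega)$ with

$$
\hat P_j=(K/2)^j\,(a_j+O(K))\quad(1\le j\le M),\qquad
\sum_{|j|>M}|j|^3|\hat P_j|=O(K^{M+1}). \tag{8}
$$

The operator $\partial^3+\partial$ annihilates the harmonics $0,\pm1$, so

$$
Q:=P'''+P'=O(K^2)\quad\text{in }C^1. \tag{9}
$$

We define $\Gamma_j=2^{-j}\lambda^ja_j$ and $\gamma_j=\operatorname{Re}\Gamma_j$.

To compute these numbers, set $\rho=\omega$ and keep only the terms that are powers of $\zeta=\frac K2e^{\mathrm i\varphi}$. This operation respects products of series whose $K^l$ coefficient has degree at most $l$. It sends $P$ to $A(\zeta)=\sum a_j\zeta^j$ with $a_0=1$, and $\frac K2e^{\mathrm iU}$ to $V(\zeta)=\sum v_j\zeta^j$ with $v_1=1$. It sends $\frac K2e^{-\mathrm iU}$ to zero.

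Differentiating (6) gives $A(\lambda\zeta)(1-V)=A(\zeta)$, and differentiating $e^{\mathrm iU}$ gives $\zeta V'A=V$, both up to order $R$. Therefore

$$
(\lambda^j-1)a_j=T_j:=\sum_{l=1}^jv_l\lambda^{j-l}a_{j-l},\qquad
(j-1)v_j=-\sum_{l=1}^{j-1}l\,v_la_{j-l}.
$$

Put $b_j=(\lambda^j-1)^{-1}=-\frac12(1+\mathrm i\cot\frac{j\omega}2)$ and $t=\cot\frac\omega2$, so that $t^2=x$. The recursion yields $T_1=T_2=1$ and

$$
v_2=-b_1,\qquad v_3=b_1^2-\tfrac12b_2,\qquad v_4=-\tfrac13a_3+\tfrac76b_1b_2-b_1^3,
$$

$$
T_3=1-b_1+\tfrac12b_2=\frac54+\mathrm i\,\frac{3x+1}{8t},
$$

$$
T_4=\tfrac23a_3+(1-b_1)^2-\tfrac13b_1b_2=\frac{-3x^2+30x-11}{6(3x-1)}+\mathrm i\,\frac{10x^2}{3t(3x-1)}.
$$

Since $\gamma_j=2^{-j-1}\big(\operatorname{Re}T_j+\cot\frac{j\omega}2\,\operatorname{Im}T_j\big)$, this gives (3).

### 3.3 Nonlinear stability analysis for low $K$

We now prove Theorem 1. Since $\epsilon_2\le c$, we may assume $\epsilon_1\ge\frac12$. By (7), each map of group 2 obeys $\theta\mapsto F(\theta)+W+u_l$ at time $l$, where

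$$
u_l=\epsilon_1(Y_l^2-\bar Y)+\epsilon_2(Y_l^1-\pi).
$$

Put $\Psi_u=U^{-1}\circ(F\circ U+W+u)$, and define lifts of circle diffeomorphisms by $G_0=\mathrm{id}+\chi_0$ and $G_{l+1}=\Psi_{u_l}\circ G_l$. Then $\varphi_l(i)=G_l(\eta_i)$. Write

$$
G_l(\eta)=\eta+s_l+\chi_l(\eta),
$$

with $\chi_l$ of zero mean.

Let $B\ge1$ be a constant to be chosen, and put $\beta_l=Bd_l$. We assume $E_n\le c$ and $\|\chi_l\|\le\beta_l$ for $l<n$, and prove the same bound for $l=n$. It holds for $l=0$. The implied constants below do not depend on $B$, provided that $c$ is small in terms of $B$.

**The mean field.** The function $F\circ U\circ G_l$, reduced to $[0,2\pi)$, has total variation $4\pi$. Let $G_l(\eta_*)=\varphi_*$. Koksma's inequality gives

$$
Y_l^2=\frac1{2\pi}\int_{\eta_*}^{\eta_*+2\pi}F(U(G_l(\eta)))\,d\eta+O(D).
$$

Write $F\circ U=\mathrm{id}+g$, with $g=O(K)$ in $C^1$. The normalized integral equals $\eta_*+\pi+s_l+\hat g_0+O(K\beta_l)$, while $\bar Y=\varphi_*+\pi+\hat g_0$. Their difference is $-\chi_l(\eta_*)+O(K\beta_l)$, and $\eta_*=-s_l+O(K+\beta_l)$. Since $|Y^1_l-\pi|\le\pi$,

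$$
u_l=-\epsilon_1\chi_l(-s_l)+O(\delta+K\beta_l+\beta_l^2). \tag{10}
$$

In particular $u_l=O(\beta_l)$. All the effects of the cut and of finite $N$ are contained in (10).

**One iteration.** Let $\Phi_u=U^{-1}\circ(U+u)$ be the flow of $P$. By (6), and because $P=1+O(K)$, we have in $C^3$

$$
\Psi_u(\varphi)=\Phi_u(\varphi+\rho)+O(K^{R+1}),\qquad \Phi_u=\mathrm{id}+uP+O(Ku^2). \tag{11}
$$

It follows that

$$
s_{l+1}=s_l+\omega+O(K+\beta_l),\qquad \|\chi_{l+1}\|\le\|\chi_l\|+O(K\beta_l). \tag{12}
$$

Thus $\|\chi_n\|\le2\beta_n$ a priori.

Used directly, (11) would leave errors of order $K\beta_l^2$ in every harmonic. We gain a factor $K$ by passing to the Schwarzian derivative on the circle,

$$
S[G]=\frac{G'''}{G'}-\frac32\Big(\frac{G''}{G'}\Big)^2+\frac{G'^2-1}2 .
$$

It satisfies

$$
S[\Psi\circ G]=(S[\Psi]\circ G)\,G'^2+S[G],\qquad
\|S[\mathrm{id}+\chi]-\chi'''-\chi'\|_{L^2}=O(\|\chi\|^2)
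$$

for small $\chi$. These two facts and (9) give

$$
S[\Phi_u]=\int_0^u(Q\circ\Phi_t)\,(\Phi_t')^2\,dt=uQ+O(K^2u^2).
$$

Consequently, uniformly in $\eta$,

$$
S[G_{l+1}](\eta)-S[G_l](\eta)=u_lQ(\eta+s_l+\rho)+O(K^2\beta_l^2+K^{R+1}). \tag{13}
$$

Let $z_{\pm1}(l)$ be the Fourier coefficients of order $\pm1$ of $\chi_l$. For $|j|\ge2$, let $z_j(l)$ be the $j$-th Fourier coefficient of $S[G_l]$ divided by $\mathrm ij(1-j^2)$. Then

$$
\|z(l)-\hat\chi_l\|=O(\|\chi_l\|^2). \tag{14}
$$

Using (11) for $j=\pm1$ and (13) for the other harmonics, we find

$$
z_j(l+1)=z_j(l)+u_l\hat P_je^{\mathrm ij(s_l+\rho)}+e_j(l). \tag{15}
$$

Here $e_{\pm1}=O(K\beta_l^2+K^{R+1})$, and the sequence $(e_j)_{|j|\ge2}$ has norm $O(K^2\beta_l^2+K^{R+1})$.

**High harmonics.** Let $\tau_l$ be the norm of $(z_j(l))_{|j|>M}$. By (14), $\tau_0=O(d^2)$. We sum (15), using (8) and $K^{R+1}n\le\delta$. For $l\le n$ this gives

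$$
\tau_l=O\Big(\delta+d^2+\sum_{k<l}\big(K^{M+1}\beta_k+K^2\beta_k^2\big)\Big)=O(\delta+B^2d_nE_n). \tag{16}
$$

**Low harmonics.** Let $1\le j\le M$. Substituting (8), (10) and (14) into (15) gives

$$
z_j(l+1)=z_j(l)-\epsilon_1K^j\Gamma_j\sum_{1\le|k|\le M}z_k(l)e^{\mathrm i(j-k)s_l}+O(\mathcal R_j(l)),
$$

$$
\mathcal R_j(l)=K^j(\delta+K\beta_l+\beta_l^2+\tau_l)+K^2\beta_l^2 .
$$

The terms with $k\ne j$ oscillate, and we remove them by setting

$$
y_j=z_j+\epsilon_1K^j\Gamma_j\sum_{1\le|k|\le M,\ k\ne j}\frac{z_k\,e^{\mathrm i(j-k)s_l}}{\lambda^{j-k}-1}.
$$

The denominators are nonzero by (2), and $y_j-z_j=O(K^j\beta_l)$. In one step, each $z_k$ changes by $O(K\beta_l)$. By (12), $e^{\mathrm i(j-k)s_l}$ is multiplied by $\lambda^{j-k}+O(K+\beta_l)$. The oscillating terms therefore cancel up to $O(\mathcal R_j(l))$, and

$$
y_j(l+1)=\mu_jy_j(l)+O(\mathcal R_j(l)),\qquad \mu_j=e^{-\epsilon_1K^j\Gamma_j}.
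$$

We claim that

$$
\sum_{l<n}|\mu_j|^{n-1-l}\,\mathcal R_j(l)=O(m_n),\qquad m_n=d_n(\delta/d+B^2E_n). \tag{17}
$$

Suppose first that $\gamma_j>0$. Then $\sum_k|\mu_j|^k=O(K^{-j})$, which together with (16) bounds the first part of $\mathcal R_j$. The last term contributes at most $K^2\sum_{l<n}\beta_l^2\le B^2d_nE_n$.

The remaining case is $j=M$ with $\gamma_M<0$. Then $d_l=d|\mu_M|^l$. Summing the geometric series in the first bound of (16) gives

$$
\mathcal R_M(l)=O(K^M\delta+K^{M+1}\beta_l+K^2\beta_l^2).
$$

Since $|\mu_M|^{n-1-l}\le d_n/d_l$ and $K^M\sum_l d_l^{-1}=O(1/d)$, the sum in (17) is

$$
O\Big(d_n\Big[\frac\delta d+BK^{M+1}n+B^2K^2\sum_{l<n}d_l\Big]\Big)=O(m_n).
$$

This proves the claim. Returning from $y_j$ to $z_j$, and using $|\mu_j|^nd\le d_n$, we obtain

$$
z_j(n)=\mu_j^nz_j(0)+O(m_n). \tag{18}
$$

**End of the proof.** By (14), (16), (18) and the a priori bound,

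$$
\|\chi_n\|\le C_1d_n(1+B^2E_n),
$$

with $C_1\ge1$ independent of $B$. Choose $B=2C_1$, and then $c\le B^{-2}$ small enough for the estimates above. This closes the induction.

The discrepancy of the points $G_n(\eta_i)$ is at most $D+O(\|\chi_n\|)=O(d_n)$. Koksma's inequality and the expansion of $e^{\mathrm ij\chi_n}$ give $|Z_j(n)|=j|z_j(n)|+O(\delta+d_n^2)$. Together with (18), this is (5). ∎

### 3.4 Linear stability analysis for $K<1$

Chimeras were observed to be temporally chaotic in [5, 7]. We show that incoherence forces this, for all couplings and frequencies. The Jacobian $J_n$ of (1) acts by

$$
v^\sigma(i)\mapsto F'(\theta_n^\sigma(i))\,v^\sigma(i)+\epsilon_1\langle F'v\rangle_\sigma+\epsilon_2\langle F'v\rangle_{\sigma'},
$$

where the brackets are group averages. On the cut it is read as a one-sided derivative. Let $\Lambda=\limsup n^{-1}\ln\|J_{n-1}\cdots J_0\|$ be the largest Lyapunov exponent.

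**Theorem 2.** *Let $0\le K<1$ and $1\le k<N$. Suppose that, for some $\ell_*>0$ and infinitely many times, no closed arc of length $\ell_*$ contains more than $k$ maps of group 2. Then*

$$
\Lambda\ge\ln\Theta-\frac{2\pi K}{\sqrt{1-K^2}}\,\frac kN,\qquad
\Theta=1+\epsilon_1+\frac{\epsilon_2^2}{1+\epsilon_1}\,\frac{1-K}{1+K}>1 .
$$

*Proof.* Iterate the vector with all entries equal to 1. Let $g_n^\sigma$ be the geometric mean of its entries in group $\sigma$ at time $n$, and let $f_n^\sigma$ be the geometric mean of the numbers $F'(\theta_n^\sigma(i))$. The geometric mean is superadditive and does not exceed the arithmetic mean, so

$$
g_{n+1}^\sigma\ge(1+\epsilon_1)f_n^\sigma g_n^\sigma+\epsilon_2f_n^{\sigma'}g_n^{\sigma'}.
$$

Let $\tilde g\le g$ solve this recursion with equality and $\tilde g_0^\sigma=1$. Then $\tilde g_n^1/\tilde g_n^2\ge\epsilon_2/(1+\epsilon_1)$ for all $n$. Also $f_n^1/f_n^2\ge(1-K)/(1+K)$. Hence $g_n^2\ge\Theta^n\prod_{l<n}f_l^2$.

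We bound the product by Denjoy's distortion argument [17]. Let $\ell_l(i)$ be the length of the arc from map $i$ to its $k$-th successor in the cyclic order of group 2. These lengths are positive and sum to $2\pi k$. The function $\ln F'$ has Lipschitz constant $L=K/\sqrt{1-K^2}$, so the mean value theorem gives

$$
\ln F'(\theta_l^2(i))\ge\ln\frac{\ell_{l+1}(i)}{\ell_l(i)}-L\,\ell_l(i).
$$

Average over $i$ and sum over $l<n$. At the times in the hypothesis this gives $\sum_{l<n}\ln f_l^2\ge\ln(\ell_*/2\pi)-2\pi Lkn/N$, and the theorem follows. ∎

The number $\Theta$ is bounded away from 1 for $K\le K_0<1$ and $0\le\epsilon_1\le1$. In this range, each group of a linearly stable periodic orbit must therefore contain a cluster that holds a fixed fraction of its maps. In particular, such an orbit can have $N$ distinct phases in one group only if $N$ is bounded in terms of $K_0$.

### 3.5 The parameter space near $K=1$

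The restriction $K_0<1$ in the last statement is sharp.

**Theorem 3.** *For every $K_0>1$ and all sufficiently large $N$, there is a nonempty open set of parameters $(K,\Omega,\epsilon_1)$, with $K<K_0$ and $0<\epsilon_1<1$, on which (1) has an asymptotically stable periodic orbit with group 1 synchronized and $N$ distinct phases in group 2. The orbits can be chosen so that every limit of the distribution of group 2, as $N\to\infty$, has no atoms. In particular $r_2$ stays bounded away from 1.*

*Proof.* We use the monotone envelope of the circle map, as in Boyland [18]. For $K\ge1$ let $\theta_c=\arccos(1/K)$. Let $\theta_e\in(\theta_c,2\pi-\theta_c]$ solve $F(\theta_e)=F(\theta_c)+2\pi$, and put $I=[\theta_c,\theta_e]$. Let $g_w$ be the nondecreasing lift that equals $F+w$ on $I$ and is constant on the flat piece $[\theta_e,\theta_c+2\pi]$.

We use the standard properties of such families [17, 18]. The rotation number is continuous in the map and nondecreasing in $w$, and it takes each irrational value once. For an irrational rotation number the invariant measure is unique and has no atoms, so it lies in $I$. For a rational one, invariant measures are carried by cycles ordered like a rigid rotation.

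**Construction.** Let $0<p<N$ be coprime to $N$. There is a unique $w$, continuous in $K$, with $g_w^N(\theta_c)=\theta_c+2\pi p$. The orbit of $\theta_c$ consists of $N$ distinct points $y_j$. They all lie in $I$, since no other point of a cycle can share the image of $\theta_c$. They thus form a cycle of $F+w$ through the critical point $\theta_c$. Put

$$
H(K)=\langle y\rangle+2\pi p/N-2\pi .
$$

Summing the orbit equations gives $w+\langle F(y)\rangle=H+2\pi$.

Suppose that $H=\pm\theta_c$ with $K>1$. Take $\epsilon_1=0$, place group 2 on the $y_j$ and group 1 at the point $\xi\in[0,2\pi)$ congruent to $H$, and choose $\Omega$ so that $4\pi\Omega+F(\xi)=w$. By (1), group 2 is permuted cyclically and group 1 stays at $\xi$.

The columns of the Jacobian belonging to group 1 vanish, because $F'(\xi)=0$. The block of group 2 is diagonal, and each of its maps visits $\theta_c$ once per period. The monodromy matrix is therefore nilpotent. The orbit avoids the cut, so it continues to an asymptotically stable orbit for all nearby parameters, including some with $\epsilon_1>0$. Uniqueness of the continuation and permutation symmetry keep group 1 synchronized.

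If instead $H=0$ at $K=1$, increase $w$ slightly. The superstable cycle moves forward off the cut, and $H$ becomes small and positive. The same construction then gives an orbit off the cut whose monodromy matrix is nearly nilpotent, with the same conclusion.

Now $|H(1)|\ge0=\theta_c(1)$. By the intermediate value theorem, it suffices to find $p$ with $|H(K_0)|<\theta_c(K_0)$.

**Choice of the rotation number.** Fix $K=K_0$. For irrational $\alpha\in(0,1)$, with invariant measure $\mu_\alpha$, set

$$
\mathcal H(\alpha)=\int_I\theta\,d\mu_\alpha+2\pi\alpha-2\pi .
$$

This function is continuous on the irrationals, negative near 0 and positive near 1. We show that $\inf|\mathcal H|=0$.

Let $\alpha_0=\inf\{\alpha:\mathcal H(\alpha)>0\}$. If $\alpha_0$ is irrational, then $\mathcal H(\alpha_0)=0$. Otherwise $\alpha_0=p'/q$ in lowest terms, with locking interval $[w_-,w_+]$. Take irrationals increasing to $\alpha_0$, where $\mathcal H\le0$, and irrationals decreasing to $\alpha_0$ at which $\mathcal H>0$. Their measures accumulate on measures carried by cycles in $I$ of $g_{w_-}$ and $g_{w_+}$ respectively. It is enough to show that any such cycles $y^-$ and $y^+$ satisfy $\langle y^+\rangle\le\langle y^-\rangle$, since both limits of $\mathcal H$ must then be zero.

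Suppose not, and label each cycle in increasing order. Then $y^-_j<y^+_j$ for one $j$, and by iteration for all $j$. Choose $w\in(w_-,w_+)$ for which $g_w$ has a $q$-cycle $\mathcal C$ through the interior of the flat piece. Such a $w$ exists, because the value of $w$ that makes a point of the flat piece periodic increases strictly with that point.

The map $T=g_w^q-2\pi p'$ sends $[y_0^-,y_0^+]$ into its interior. The $g_w$-iterates of this interval stay in $I$ modulo $2\pi$, so it lies between two consecutive lifted points of $\mathcal C$. The map $T$ is constant near these two points. Hence there are fixed points $t_1<y_0^-$ and $t_2>y_0^+$ strictly between them.

No iterate of $[t_1,t_2]$ meets the flat piece, because it would then meet $\mathcal C$. So $T'>0$ on $[t_1,t_2]$. The ordinary Schwarzian derivative of $T$ is negative there, since

$$
F'F'''-\tfrac32F''^2=K\cos\theta-K^2-\tfrac12K^2\sin^2\theta<0 .
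$$

By the mean value theorem, $T'>1$ somewhere in $(t_1,y_0^-)$, $T'<1$ somewhere in $(y_0^-,y_0^+)$, and $T'>1$ somewhere in $(y_0^+,t_2)$. Thus $T'$ has a positive interior minimum, which contradicts the negative Schwarzian derivative.

We can therefore fix an irrational $\alpha$ with $|\mathcal H(\alpha)|<\theta_c(K_0)$. The gaps between integers coprime to $N$ are $o(N)$, so we can choose $p$ coprime to $N$ with $p/N\to\alpha$. By unique ergodicity $H(K_0)\to\mathcal H(\alpha)$, as required.

Finally, the values of $K$ obtained lie in $[1,K_0]$. Every limit distribution of the cycles is invariant under a monotone circle map with rotation number $\alpha$, and so has no atoms. Taking the open parameter sets small enough preserves this property. ∎

## 4 Conclusions

We have proved that the low-$K$ chimeras reported in [5] persist far beyond the time $1/K$ on which the nonlinearity acts. The mean field damps the first two harmonics of the incoherent group at every non-resonant frequency. Corollary 1 then gives a lifetime of at least order $K^{-3}$ when $\epsilon_2$ and $N^{-1/2}$ are $O(K)$, and at least order $K^{-2}$ when they are small and fixed. A constant order parameter does not establish stability, since higher harmonics can grow on the time scales $K^{-3}$ and $K^{-4}$. Large chimeras are chaotic for $K<1$, and $K=1$ is the exact threshold for attracting periodic chimeras of unbounded size.

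Several questions remain open. The constants in Theorem 1 are not computed, so it does not certify a particular point such as $K=\epsilon_2=0.1$. In Corollary 1, group 1 is synchronized by its initial condition, and its transverse stability is not addressed. The instability is followed only up to amplitudes of order $K^{M-2}$, so we have not proved that it ends in clusters. The windows of Theorem 3 depend on $N$ and lie near $\epsilon_1=0$. We do not know whether large chaotic chimeras can be permanent attractors for $0<K<1$.
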